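\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathfrak P}
\newcommand{\Np}{N_{\operatorname{pro}}}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{center}
{\bf\LARGE Insoluble groups whose non-pronormal\\[4pt] subgroups lie in the pro-norm}

\medskip
Claude. Autonomous unpublished manuscript
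\end{center}

\bigskip

\noindent\textbf{Abstract.}\quad
We give a short proof of the theorem of Ingrosso, Trombetti and Zitouni that classifies the insoluble locally c-graded groups in which each subgroup is pronormal or contained in the pro-norm. The proof needs no structure theory for the soluble groups with this property, and it works for all locally graded groups. In particular, a locally graded simple group with this property is finite.

\medskip

\noindent{\it Mathematics Subject Classification \textnormal(2020\textnormal)}: 20E07, 20D05, 20E25, 20E32

\section{Introduction}

How much of a group is determined when all, or most, of its subgroups are embedded in a prescribed way? For normality, this question goes back to Dedekind. We are concerned with a weaker property. An element $g$ of a group $G$ {\it pronormalizes} a subgroup $U$ if $U$ and $U^g$ are conjugate in $\langle U,U^g\rangle$, and $U$ is {\it pronormal} if every element of $G$ pronormalizes it. The locally graded groups with only pronormal subgroups were determined by Kuzennyi and Subbotin \cite{KS} and by Robinson, Russo and Vincenzi \cite{RRV}, and they are all metabelian. Non-abelian simple groups appear once some subgroups are exempted. For instance, exempting the nilpotent ones admits $J_1$ and certain linear and Suzuki groups (see \cite{FT} and \cite{Nogata}).

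Ingrosso, Trombetti and Zitouni \cite{ITZ} recently considered another exemption. The {\it pro-norm} $\Np(G)$ is the set of elements that pronormalize all subgroups of $G$ (see \cite{BR}); it need not be a subgroup. Let $\PP$ be the class of groups in which every subgroup is pronormal or contained in the pro-norm. The main result of \cite{ITZ}, Theorem 5.23, lists the insoluble groups in $\PP$ that are locally c-graded, a condition which implies local gradedness (see Remark \ref{compare}). Its proof describes the $p$-groups in $\PP$, develops a theory of the finite and infinite soluble groups in $\PP$, and then examines the simple groups and their extensions family by family.

\medskip

Our aim is to prove this classification directly (see Theorem \ref{main}). The argument has the following parts.

\begin{itemize}
\item In a finitely generated insoluble locally graded group in $\PP$, the fifth derived subgroup is finite and quasisimple (see Theorem \ref{fg}). This is proved without any list of simple groups, and it replaces the soluble theory.
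\item The simple groups that occur, together with $\Aut(\PSL(2,2^p))$, are handled simultaneously (see Lemmas \ref{large} and \ref{small}). We prove slightly more than pronormality, by also controlling the action on the largest elementary abelian $2$-quotient of a subgroup.
\item This extra control lets one commutator calculation (see Lemma \ref{lift}) deal with all the extensions, finite or infinite. In \cite{ITZ} they occupy nine separate statements.
\item The other simple groups are excluded by a theorem of Goldschmidt, used in place of the classifications \cite{GG} and \cite{Walter}, and by two Pythagorean triples, used in place of the Weil bound (see Lemma \ref{borel} and Theorem \ref{simple}).
\item Local gradedness is the only finiteness condition required. So $\PP$ contains no infinite locally graded simple group (see Corollary \ref{nosimple}), which was left undecided in \cite{ITZ}.
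\end{itemize}

No result of \cite{ITZ} is assumed, but several of its ideas are kept. These are the dichotomy in Lemma \ref{basic}\,(3), Example \ref{d8}, the subfield argument in Theorem \ref{simple}, the equation solved in Lemma \ref{borel}, and the small subgroups that obstruct field automorphisms and common odd primes in Theorem \ref{main}. The strategy of Lemma \ref{derived}, to rule out ascending HNN-extensions, comes from \cite{KR} and \cite{RRV}. For ordinary pronormality in the simple groups, Lemma \ref{large} is essentially known (see \cite{FT}, \cite{Nogata} and \cite{ITZ}).

\section{Preliminaries}

A group is {\it locally graded} if each of its non-trivial finitely generated subgroups has a proper subgroup of finite index. We write $\PP_0$ for the class of groups all of whose subgroups are pronormal, $U^2$ for the subgroup generated by the squares in $U$, and $\CC_n$ for a cyclic group of order $n$. The first lemma will often be used without reference.

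\begin{lem}\label{basic}
\begin{itemize}
\item[\rm(1)] If $g$ pronormalizes $U$ and $U$ is subnormal in $\langle U,g\rangle$, then $g$ normalizes $U$.
\item[\rm(2)] The pro-norm is closed under conjugation and maps into the pro-norm of every quotient. The classes $\PP$ and $\PP_0$ are closed under subgroups and quotients.
\item[\rm(3)] Let $N\trianglelefteq G\in\PP$. Then either $N\subseteq\Np(G)$, and so $N\in\PP_0$, or $G/N\in\PP_0$.
\item[\rm(4)] A finite group having a cyclic normal Hall subgroup $C$ with abelian quotient belongs to $\PP_0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Here $U^g=U^l$ for some $l\in L=\langle U,U^g\rangle$. So $L$ is the normal closure of its subnormal subgroup $U$, whence $L=U$ and $U^g=U$.

(2) This follows from the definitions.

(3) If $N\not\subseteq\Np(G)$, then every subgroup containing $N$ is pronormal.

(4) Given a subgroup $U$, we may factor out the normal subgroup $U\cap C$. Then $U$ is a Hall subgroup of the soluble normal subgroup $UC$, so $U$ and $U^g$ are Hall subgroups of their join and are conjugate in it.
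\end{proof}

\begin{ex}\label{d8}
The dihedral group $\Dih(8)$ of order $8$ is not in $\PP$.
\end{ex}

\begin{proof}
Take two non-commuting involutions. By Lemma \ref{basic}\,(1), neither pronormalizes the subgroup generated by the other.
\end{proof}

Let $N^*(U)$ be the group of elements that normalize $U$ and act trivially on $U/U^2$. It contains $U$ and the centralizer of $U$. We say that $g$ {\it rigidly pronormalizes} $U$ if
\[
g\in N^*(U)\,\langle U,U^g\rangle .
\]
With the normalizer of $U$ in place of $N^*(U)$, this is ordinary pronormalization. So the two notions agree if $|U:U^2|\leq2$ or if $U$ is self-normalizing. They also agree if $\langle U,g\rangle\in\PP_0$, because in that group the normalizer of $U$ normalizes all subgroups between $U^2$ and $U$.

If $l\in\langle U,U^g\rangle$, then $\langle U,U^{gl^{-1}}\rangle\leq\langle U,U^g\rangle$. This gives a familiar reduction (compare \cite{VR}).

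\begin{itemize}
\item[(R)] To prove that $g$ (rigidly) pronormalizes $U$, we may replace $g$ by $gl^{-1}$ for any $l\in\langle U,U^g\rangle$. In particular, we may assume that $g$ normalizes a given subgroup of $U$ that is pronormal in the ambient group.
\end{itemize}

We quote two classification theorems.

\begin{theo}[\cite{KS}, \cite{RRV}]\label{KS}
Let $X\in\PP_0$ be locally graded and non-abelian, and put $L=\gamma_3(X)$. Then $X$ is periodic, $L$ is abelian, $X/L$ is a Dedekind group, and $\pi(L)$ contains neither $2$ nor any prime in $\pi(X/L)$.
\end{theo}

\begin{cor}\label{corKS}
Let $X\in\PP_0$ be locally graded. Then $X$ is metabelian. If $X$ is periodic, and $p$ is a prime such that $p=2$ or $X$ maps onto $\CC_p$, then $X$ has a normal $p'$-subgroup $O$ such that $X/O$ is a Dedekind $p$-group.
\end{cor}

\begin{proof}
All subgroups of $L=\gamma_3(X)$ are normal in $X$, so $X'$ centralizes $L$. Since $|X':L|\leq2$, the group $X'$ is abelian. In the second assertion $p\notin\pi(L)$, and we let $O/L$ be the $p'$-component of $X/L$.
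\end{proof}

\begin{theo}[Goldschmidt \cite{Gold}, Theorem A]\label{gold}
A finite non-abelian simple group with a non-trivial strongly closed abelian $2$-subgroup is $\PSL(2,q)$ with $q$ even or $q\equiv_83,5$, or $\Sz(2^n)$ or $\PSU(3,2^n)$ with $n\geq2$, or $J_1$, or a group of Ree type.
\end{theo}

A group of Ree type contains $\PSL(2,3^n)$ for some odd $n\geq3$ (see \cite{JT}). We call the following simple groups {\it admissible}:
\[
J_1;\qquad \PSL(2,2^p),\ \PSL(2,5^p)\quad(p\text{ an odd prime});\qquad \PSL(2,q)\quad(q\geq5\text{ a prime},\ q\equiv_83,5).
\]
Note that $\PSL(2,4)\simeq\PSL(2,5)$ is among them.

In $\PSL(2,q)$ we denote by $B=T\ltimes Q$ the upper triangular Borel subgroup, the stabilizer of a point $\infty$ of the projective line. Here $Q$ is the additive group of $\FF_q$, and the cyclic group $T$ acts on it as the group of non-zero squares. A non-trivial element of $Q$ fixes no point but $\infty$. The squares generate $\FF_q$ additively, so $T$ is irreducible on $Q$.

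Let $K$ be admissible. Let $A=K$, or let $A=\Aut(K)$ where $K=\PSL(2,2^p)$ and $p>3$. In the latter case $|A:K|=p$ does not divide $|K|$, since $4^p-1\equiv_p3$. The following standard facts can be read from Dickson's list of subgroups (\cite{Huppert}, II.8.27) and from \cite{Janko}, \cite{atlas} and \cite{Wilson}.

\begin{itemize}
\item[(F1)] A Sylow $2$-subgroup $S$ of $A$ is elementary abelian of order $2^m$, with $m$ prime, and $C_K(P)=S$ whenever $P\leq S$ and $|P|\geq4$. We may identify $S$ with the additive group of $\FF=\FF_{2^m}$ so that $N_A(S)=\Gamma\ltimes S$. Here $\Gamma=\Gal(\FF/\FF_2)\ltimes\FF^\times$ if $K=J_1$ or $A\neq K$, and $\Gamma=\FF^\times$ otherwise.

\item[(F2)] Let $r$ be an odd prime, with $r\neq5$ if $K=\PSL(2,5^p)$. The Sylow $r$-subgroups of $A$ are cyclic, and the normalizer of a subgroup of order $r$ satisfies the hypothesis of Lemma \ref{basic}\,(4). Indeed, in $\PSL(2,q)$ it is a Borel subgroup (if $r=q$) or a dihedral group of order not divisible by $8$. In $J_1$ it is $\Sym(3)\times\Dih(10)$ or a Frobenius group of order $42$, $110$ or $114$. If $A\neq K$, it is $\CC_{2p}\ltimes\CC_{2^p\pm1}$ or $\CC_p\times\Sym(3)$.

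\item[(F3)] Some involution of $K$ inverts an element of order $r$, for each odd $r\in\pi(K)$, unless $K=\PSL(2,r)$ and $r\equiv_83$.

\item[(F4)] If an insoluble subgroup of $A$ does not contain $K$, then $A=K$ and the subgroup is isomorphic to $\Alt(5)$, $\CC_2\times\Alt(5)$ or $\PSL(2,11)$. It is maximal, unless it is a copy of $\Alt(5)$ in $J_1$.

\item[(F5)] A proper subgroup of $\PSL(2,5^p)$ of order divisible by $5$ lies in a conjugate of $B$ or is isomorphic to $\Alt(5)$.

\item[(F6)] The only perfect central extensions of $K$ are $K$ itself and, if $K=\PSL(2,q)$ with $q$ odd, $\SL(2,q)$. The group $J_1$ has no outer automorphisms, and $\Aut(\PSL(2,q))$ is $\PGL(2,q)$ extended by the field automorphisms.
\end{itemize}

\section{The finitely generated case}

In this section we find a finite quasisimple normal subgroup in every finitely generated insoluble locally graded group in $\PP$.

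\begin{lem}\label{five}
If $G\in\PP$, then $G^{(5)}$ is perfect.
\end{lem}

\begin{proof}
We may assume $G^{(6)}=\{1\}$. By Lemma \ref{basic}\,(3) and Corollary \ref{corKS}, one of $G^{(3)}$ and $G/G^{(3)}$ is metabelian. Either way $G^{(5)}=\{1\}$.
\end{proof}

\begin{lem}\label{derived}
If $G\in\PP$ is finitely generated and locally graded, then $G'$ is finitely generated.
\end{lem}

\begin{proof}
Let $x,g\in G$ and put $U=\langle x^{g^i}:i\geq0\rangle$. We claim that $U^g=U$, and for this we may assume $G=\langle x,g\rangle$. Suppose that $U^g<U$. For $i>0$ we have $\langle U,U^{g^i}\rangle=U\neq U^{g^i}$, so $g^i$ does not pronormalize $U$. Hence $U\subseteq\Np(G)$, while no positive power of $g$ lies in $\Np(G)$. The normal closure $X$ of $x$ is the union of the conjugates $U^{g^{-i}}$, so it also lies in $\Np(G)$. Therefore $X$ is metabelian and $G/X$ is infinite cyclic.

Thus $G$ is soluble and non-abelian. Finitely generated metabelian groups are residually finite \cite{Hall}, so $G$ has a non-abelian finite quotient $G/N$, of order $n$ say. The normal subgroup $M=N\cap X\langle g^{n^2}\rangle$ contains $g^{n^2}$, so $G/M\in\PP_0$. Every prime $p$ dividing $|G/M|$ divides $n$, so $G/M$ maps onto $\CC_{p^2}$. A Dedekind $p$-group with such a quotient is abelian, and Corollary \ref{corKS} shows that $p$ does not divide $|(G/M)'|$. Hence $G/M$ is abelian, a contradiction.

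By the claim, $x\in\langle x^g,\ldots,x^{g^k}\rangle$ for some $k$, so $\langle x,\ldots,x^{g^{k-1}}\rangle$ contains $x^{g^{-i}}$ for all $i\geq0$. Applying this to $g^{-1}$ as well, we see that $\langle x\rangle^{\langle g\rangle}$ is finitely generated for all $x,g\in G$.

We finish as in \cite{KR}. If $G/Y$ is infinite cyclic, write $G=\langle g,x_1,\ldots,x_s\rangle$ with all $x_j\in Y$. Then $Y$ is generated by the subgroups $\langle x_j\rangle^{\langle g\rangle}$, so it is finitely generated. The same conclusion is clear if $G/Y$ is finite. Since $G/G'$ is polycyclic, repeating this step proves the lemma.
\end{proof}

\begin{theo}\label{fg}
Let $G\in\PP$ be finitely generated, locally graded and insoluble. Then $G^{(5)}$ is a finite quasisimple group.
\end{theo}

\begin{proof}
By Lemmas \ref{five} and \ref{derived}, $K=G^{(5)}$ is non-trivial, perfect and finitely generated. So it has a finite non-abelian simple quotient $K/N$. By Corollary \ref{corKS}, some subgroup $Y/N$ of $K/N$ is not pronormal, and then $Y\subseteq\Np(K)$. In particular $N\in\PP_0$, so $N$ is metabelian.

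The conjugates of $Y$ generate $K$, so every subnormal subgroup of $K$ is normal by Lemma \ref{basic}\,(1). Thus $K$ normalizes all cyclic subgroups of $N/N'$ and of $N'$, and being perfect it centralizes them. Hence $[N,K,K]=\{1\}$, and $N\leq Z(K)$ by the three subgroups lemma. Now $K=K'$ is finite by Schur's theorem.
\end{proof}

\section{The simple case}

Here we show that the finite non-abelian simple groups in $\PP$ are the admissible ones. In the first two lemmas, $K$ and $A$ are as in (F1)--(F6). Call an element of $A$ {\it small} if it has order at most $2$, or if it has order $5$ and $K=\PSL(2,5^p)$. Call a subgroup {\it small} if all its elements are. By (F5), the small subgroups are the $2$-subgroups and, when $K=\PSL(2,5^p)$, the conjugates of the subgroups of $T_2Q$. Here $T_2$ is the subgroup of order $2$ of $T$, which acts on $Q$ by inversion.

\begin{lem}\label{large}
If $U\leq A$ is not small, then every $g\in A$ rigidly pronormalizes $U$.
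\end{lem}

\begin{proof}
{\it Case 1: $U$ has a non-trivial normal $r$-subgroup $P$ for some odd prime $r$.}
Suppose that (F2) applies to $r$. Then we may take $|P|=r$, and $P$ is pronormal by Sylow's theorem. By (R) we may assume $g\in N_A(P)$. Now $\langle U,g\rangle\leq N_A(P)\in\PP_0$, and we are done.

Otherwise $K=\PSL(2,5^p)$, and we may assume $P\leq Q$ and $U\leq B$. Since $U$ is not small, one of its elements acts on $Q$ as multiplication by a square $\lambda\neq\pm1$. As $p$ is odd, $\lambda\notin\FF_5$, so $\lambda$ generates the field and $P=Q$. By (R) we may assume $g\in N_K(Q)=B$. Then $g$ normalizes $U$, and $|U:U^2|\leq2$.

\smallskip

\noindent{\it Case 2: $U$ is soluble and its Fitting subgroup $P$ is a $2$-group.}
Since $C_U(P)\leq P$ and the Sylow $2$-subgroups are abelian, $U=E\ltimes P$, where $E$ has odd order and acts faithfully on $P$. As $U$ is not small, $E\neq\{1\}$ and so $|P|\geq4$. Thus $S=C_K(P)$ is a Sylow $2$-subgroup normalized by $U$. By (R) and Sylow's theorem in $\langle U,U^g\rangle$, we may assume that $P$ and $P^g$ lie in a common $2$-subgroup. Then $P^g\leq S$ and $S^g=C_K(P^g)=S$. So $\langle U,g\rangle\leq N_A(S)=\Gamma\ltimes S$, and we may assume $E\leq\Gamma$.

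If $E\cap\FF^\times\neq\{1\}$, then $E$ is irreducible on $S$ because $m$ is prime. Hence $P=S$ and $U=U^2$. Moreover $U$ is pronormal in $\Gamma\ltimes S$, since $\Gamma\in\PP_0$ by Lemma \ref{basic}\,(4).

If $E\cap\FF^\times=\{1\}$, then $E$ is a Sylow $m$-subgroup of $\Gamma\ltimes S$, conjugate to $\Gal(\FF/\FF_2)$. Its normalizer in $\Gamma\ltimes S$ is $E\times C_S(E)$, where $|C_S(E)|=2$. By (R) we may assume that $g$ lies in this normalizer, which is contained in $N^*(U)$.

\smallskip

\noindent{\it Case 3: $U$ is insoluble.}
If $U\geq K$, then $U$ is normal and $U=U^2$. A maximal subgroup of a simple group $A=K$ is pronormal and self-normalizing. So by (F4) we may assume $U\simeq\Alt(5)$ and $K=J_1$. Take $V\leq U$ with $V\simeq\Alt(4)$. By Case 2, $V$ is pronormal, and in the notation of that case the Frattini argument gives $N_K(V)=V\times C_S(E)$. By (R) we may assume $g\in N_K(V)$, so $g^2\in U$. Then $g$ normalizes the perfect group $L=\langle U,U^g\rangle$. By (F4), either $L=U=U^2$, or $L$ is self-normalizing and $g\in L$.
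\end{proof}

\begin{lem}\label{small}
Every small element $x$ of $A$ rigidly pronormalizes every small subgroup $U$.
\end{lem}

\begin{proof}
Put $L=\langle U,U^x\rangle$. Suppose first that $U$ is a $2$-group and $x^2=1$. Then $x$ normalizes $L$. By Sylow's theorem in $L\langle x\rangle$, there is $l\in L$ such that $\langle U,x^l\rangle$ is a $2$-group, and hence abelian. Since $x^l\in xL$, we obtain
\begin{equation}\label{cent}
x\in C_A(U)\,\langle U,U^x\rangle .
\end{equation}
In all remaining cases $A=K=\PSL(2,5^p)$.

Let $U=\langle t\rangle$ have order $2$ and let $x$ have order $5$, say $x\in Q$. Some involution $s\in B$ commutes with $t$. Indeed, if $t\in B$, take $s=t$. Otherwise $t$ normalizes the pointwise stabilizer of $\{\infty,\infty^t\}$, which is cyclic of even order, and we take $s$ in that stabilizer. Now $s$ inverts $x$, so $sx$ is an involution, and $U^{sx}=U^x$. Thus \eqref{cent} holds for $sx$, and therefore for $x$.

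Let $U$ have order $4$ and let $x$ have order $5$. Since $U$ is a Sylow subgroup, $x=gl$ with $g\in N_K(U)\simeq\Alt(4)$ and $l\in L$. If $g\in U$, then $x\in L$. Otherwise $t^g\neq t$ for an involution $t\in U$. In $L$, the element $t^g$ is conjugate to $t^x$, and so to $t$ by the previous paragraph. By Burnside's fusion lemma, $t$ and $t^g$ are conjugate in $N_L(U)$. Hence $N_L(U)=N_K(U)$, and again $x\in L$.

Finally, let $U\leq T_2Q$ with $R=U\cap Q\neq\{1\}$. As $|U:U^2|\leq2$, ordinary pronormalization suffices. If $x\in B$, then $x\in T_2Q$. Here $R$ is normal in $T_2Q$, and $U/R$ is trivial or a Sylow $2$-subgroup of $T_2Q/R$, so we are done. If $x\notin B$, then $R$ and $R^x$ have no common fixed point. By (F5), either $L=K$ or $L\simeq\Alt(5)$. In $\Alt(5)$, all subgroups of order $5$ are conjugate, and so are all subgroups of order $10$.
\end{proof}

\begin{cor}\label{rigid}
Let $A$ be as above, or let $A=\SL(2,q)$, where $q$ is odd and $\PSL(2,q)$ is admissible. For each $U\leq A$, either every element of $A$ rigidly pronormalizes $U$, or every element of $U$ rigidly pronormalizes every subgroup of $A$.
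\end{cor}

\begin{proof}
By Lemmas \ref{large} and \ref{small}, only $\SL(2,q)$ needs attention. Let $Z$ be its centre, the unique subgroup of order $2$. It is enough to show that $g$ rigidly pronormalizes $U$ whenever $gZ$ rigidly pronormalizes $UZ/Z$. By (R) we may assume $gZ\in N^*(UZ/Z)$. If $U$ has an element of order $4$, then $Z\leq U^2$, and so $g\in N^*(U)$. Otherwise $UZ=O\times Z$ with $|O|$ odd, and $U$ is $O$ or $O\times Z$. Again $g\in N^*(U)$.
\end{proof}

One matrix calculation is needed for the converse.

\begin{lem}\label{borel}
Let $r\neq5$ be a prime with $r\equiv_83,5$. Then the subgroup $B$ of $\PSL(2,r)$ has an element outside the pro-norm of $\PSL(2,r)$. If $r\equiv_83$, this element can be chosen of order $r$.
\end{lem}

\begin{proof}
In $\SL(2,r)$, let
\[
t=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad y=\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix}.
\]
Then $t^{-1}t^y=y^{\mathsf T}y$ has trace $a^2+a^{-2}+b^2$. If this trace is zero, then $t$ and $t^y$ map to distinct commuting involutions of $\PSL(2,r)$, so the image of $y$ is not in the pro-norm. It therefore suffices to find $a\neq0$ such that $-(a^4+1)$ is a square in $\FF_r$.

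If $r\equiv_83$, then $-2$ is a square, and we take $a=1$. If $r\equiv_85$, then $-1$ is a square and $2$ is not. Since $r>5$ and $\frac{15}8\cdot\frac{12}5=\frac92$, one of $\frac{15}8$ and $\frac{12}5$ is a non-zero square $a^2$. Then $a^4+1$ equals $(\frac{17}8)^2$ or $(\frac{13}5)^2$.
\end{proof}

\begin{theo}\label{simple}
A finite non-abelian simple group $K$ belongs to $\PP$ if and only if it is admissible.
\end{theo}

\begin{proof}
Admissible groups are in $\PP$ by Corollary \ref{rigid}. Conversely, let $K\in\PP$ and let $S$ be a Sylow $2$-subgroup. By Example \ref{d8}, any two involutions of $S$ commute. So they generate a strongly closed abelian subgroup, and Theorem \ref{gold} applies.

In $\Sz(2^n)$ and $\PSU(3,2^n)$ we have $|S'|=2^n\geq4$, and $N_K(S)$ is transitive on the $2^n-1$ involutions of $S$ (see \cite{Wilson}). Thus no non-trivial cyclic subgroup of $S$ is normal in $N_K(S)$, and none is pronormal. Hence $S\subseteq\Np(K)$, so $S$ is a Dedekind group and $|S'|\leq2$. This excludes these groups.

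Let $K=\PSL(2,q)$, where $q=r^m$ and $r$ is prime. We may assume $m>1$. Let $B_0=T_0\ltimes Q_0$ be the subgroup of $B$ defined over a proper subfield $\FF_{q_0}$. Then $Q_0$ is normal in $T_0Q$, but $Q_0^y\neq Q_0$ for some $y\in T$. Both $B_0$ and $B_0^y$ lie in $T_0Q$, and they meet $Q$ in $Q_0$ and $Q_0^y$. So they are not conjugate in their join, and $B_0\subseteq\Np(K)$. It follows that $T_0$ normalizes every subgroup of $Q$, in particular $\FF_r$, and this forces $q_0=r$. Hence $m$ is prime. If $r=2$, then $K$ is admissible. If $r$ is odd, then $q\equiv_83,5$ implies that $m$ is odd and $r\equiv_83,5$. Now $r=5$ by Lemma \ref{borel}, and $K$ is admissible.

In particular $\PSL(2,3^n)\notin\PP$ for odd $n\geq3$, which excludes the groups of Ree type.
\end{proof}

\section{The insoluble case}

We first show how rigid pronormalization in a quotient passes to the whole group, and then prove the classification.

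\begin{lem}\label{lift}
Let $M$ and $N$ be normal subgroups of a group $G$, with $N$ finite and $M\cap N=\{1\}$. Assume that $G/N\in\PP_0$, that $G/MN$ is abelian of finite odd order, and that every common section of $M$ and $N$ is an elementary abelian $2$-group. Let $U\leq G$ and $g\in G$. If $gM$ rigidly pronormalizes $UM/M$, then $g$ pronormalizes $U$.
\end{lem}

\begin{proof}
By (R) we may assume $gM\in N^*(UM/M)$, so that $\langle U,U^g\rangle\leq UM$. As $G/N\in\PP_0$, a second application of (R) gives $gN\in N^*(UN/N)$. It changes $g$ by an element of $UM$, so it preserves the first condition. We now have
\begin{equation}\label{comm}
[U,g]\leq U^2M\cap U^2N\cap MN .
\end{equation}

Put $U_0=U\cap MN$ and $W=(U\cap M)\times(U\cap N)$. Projecting $U_0$ to the two factors of $M\times N$ shows that $U_0/W$ is a common section of $M$ and $N$. So it is a finite elementary abelian $2$-group. The group $U/W$ is a section of $G/N$, so it lies in $\PP_0$. Hence all subgroups of $U_0/W$ are normal in $U/W$, and $U_0/W$ is central. Having odd index, it is a direct factor of $U/W$. Consequently $U^2\cap MN\leq W$.

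By \eqref{comm} and the modular law, $[U,g]\leq(U^2\cap MN)M\leq WM$, and likewise $[U,g]\leq WN$. Since $WM\cap WN=W\leq U$, we get $U^g\leq U$. The same argument applies to $g^{-1}$, so $U^g=U$.
\end{proof}

\begin{theo}\label{main}
Let $G$ be an insoluble locally graded group. Every subgroup of $G$ is pronormal or contained in the pro-norm if and only if $G$ has one of the following forms.
\begin{itemize}
\item[\rm(1)] $G=H\times K$, where:
\begin{itemize}
\item $K$ is $J_1$, or $\PSL(2,2^p)$ with $p$ prime, or one of $\PSL(2,q)$ and $\SL(2,q)$, where $q=5^p$ with $p$ an odd prime, or $q\geq5$ is a prime with $q\equiv_83,5$;
\item $H$ is a periodic group in $\PP_0$, and $\pi(H)\cap\pi(K)\subseteq\{2\}$;
\item the Sylow $2$-subgroups of $H$ are elementary abelian if $Z(K)\neq\{1\}$.
\end{itemize}
\item[\rm(2)] $G=C\ltimes(H\times K)$ with $H,K\trianglelefteq G$, where:
\begin{itemize}
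\item $K=\PSL(2,2^p)$ for a prime $p>3$;
\item $C$ is a finite $p$-group with $[C,K]\neq\{1\}$;
\item $H$ is periodic, $C\ltimes H\in\PP_0$, and $\pi(H)\cap\pi(K)\subseteq\{2\}$.
\end{itemize}
\end{itemize}
In {\rm(2)}, the subgroup $C$ can be chosen cyclic.
\end{theo}

\begin{proof}
We begin with the sufficiency. Put $N=K$. In case (1) put $M=H$, so that $G/M\simeq K$. In case (2) put $M=C_G(K)=C_C(K)H$, so that $G/M\simeq\Aut(K)$ and $|G:MN|=p$. In both cases $M$ is periodic and $\pi(M)\cap\pi(N)\subseteq\{2\}$. Moreover, one of $M$ and $N$ has no element of order $4$. So the hypotheses of Lemma \ref{lift} hold. Given $U\leq G$, apply Corollary \ref{rigid} to $UM/M$. By Lemma \ref{lift}, the first alternative makes $U$ pronormal, and the second gives $U\subseteq\Np(G)$.

\medskip

For the necessity, let $G\in\PP$. Put $K=G^{(5)}$, $\overline K=K/Z(K)$ and $D=C_G(K)$.

\medskip

\noindent{\it Step \textnormal(a\textnormal)\quad $K$ is one of the groups listed in \textnormal{(1)}.}

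The non-trivial group $K$ is the directed union of the subgroups $E^{(5)}$, where $E\leq G$ is finitely generated. By Lemma \ref{five}, Theorems \ref{fg} and \ref{simple}, and (F6), each non-trivial $E^{(5)}$ is one of the listed groups. By (F4), proper perfect subgroups of these groups have order at most $660$. So the directed family has a largest member, which is $K$.

\smallskip

It follows that $\overline K\leq G/D\leq\Aut(\overline K)$. Neither $K$ nor $G/D$ is in $\PP_0$, so $G/K$ and $D$ are in $\PP_0$ by Lemma \ref{basic}\,(3). We shall use the following observation twice.

\begin{itemize}
\item[$(\star)$] Let $\overline K\leq X\in\PP$, and let an involution $t\in\overline K$ invert an element $u\in\overline K$ of odd prime order $r$. Then no element $h\in X$ of order $r$ centralizes $\langle t,u\rangle$.
\end{itemize}

\noindent Indeed, by (F1), $\langle t\rangle$ is subnormal but not normal in the normalizer of a Sylow $2$-subgroup of $\overline K$, so $t\in\Np(X)$. But $t$ would not normalize the subnormal subgroup $\langle hu\rangle$ of $\langle h,u,t\rangle$.

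\medskip

\noindent{\it Step \textnormal(b\textnormal)\quad Either $G=KD$, or $K=\PSL(2,2^p)$ with $p>3$ and $|G:KD|=p$.}

For odd $q$ the group $\PGL(2,q)$ contains $\Dih(8)$, so it is not contained in $G/D$. By (F6), if $G\neq KD$, then $G/D=\langle\varphi\rangle\ltimes\overline K$, where $\overline K$ is $\PSL(2,5^p)$ or $\PSL(2,2^p)$ and $\varphi$ is a field automorphism of odd prime order $p$.

If $\overline K=\PSL(2,5^p)$, then $\varphi$ centralizes a subgroup $V\simeq\Alt(4)$ of $\PSL(2,5)$. For an involution $t\in V$, the subgroup $\langle\varphi,t\rangle$ is subnormal but not normal in $\langle\varphi\rangle\times V$. Hence $\varphi\in\Np(G/D)$, and $\varphi$ normalizes every subgroup of $Q$. So $\varphi$ acts on $\FF_{5^p}$ as a scalar, which is absurd. If $\overline K=\PSL(2,8)$, then $\varphi$ has order $3$ and centralizes $\PSL(2,2)\simeq\Sym(3)$, contrary to $(\star)$.

\medskip

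\noindent{\it Step \textnormal(c\textnormal)\quad $D$ is periodic and $\pi(D)\cap\pi(K)\subseteq\{2\}$.}

Otherwise $G$ has a section $X=\langle h\rangle\times\overline K$, where $h$ has odd prime order $r\in\pi(K)$. By $(\star)$ and (F3), we have $\overline K=\PSL(2,r)$ with $r\equiv_83$. Lemma \ref{borel} gives an element $u\in Q$ of order $r$ outside $\Np(\overline K)$, so $hu\notin\Np(X)$. But $\langle hu\rangle$ is subnormal and not normal in $\langle h\rangle\times B$, so it is not pronormal either. This is a contradiction.

\medskip

\noindent{\it Step \textnormal(d\textnormal)\quad If $G=KD$, then \textnormal{(1)} holds.}

If $Z(K)=\{1\}$, take $H=D$. Otherwise $K=\SL(2,q)$ contains a quaternion group $\langle i,j\rangle$ of order $8$, and $K\cap D=\langle i^2\rangle$. If $d\in D$ had order $4$, then $id$ and $jd$ would generate $\Dih(8)$ modulo $\langle i^2d^2\rangle$. So $D$ has no element of order $4$. By Corollary \ref{corKS}, $D$ has a normal $2'$-subgroup $O$ such that $D/O$ is an elementary abelian $2$-group. Let $H/O$ be a complement to $\langle i^2\rangle O/O$ in $D/O$. Then $D=H\times\langle i^2\rangle$ and $G=H\times K$.

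\medskip

\noindent{\it Step \textnormal(e\textnormal)\quad If $G\neq KD$, then \textnormal{(2)} holds with $C$ cyclic.}

Here $KD=K\times D$ has index $p>3$, and $p\notin\pi(K)$. Since $D$ is periodic and metabelian, $G/K$ is periodic and soluble. By Corollary \ref{corKS}, $G$ has a normal $p'$-subgroup $O\geq K$ such that $Y=G/O$ is an abelian $p$-group. Let $\chi\colon Y\to\mathbb Q/\mathbb Z$ be a homomorphism with kernel $KD/O$. Choose a $p$-element $c\in G\setminus KD$ of least possible order $p^n$.

Then $\chi$ vanishes on all elements of order at most $p^{n-1}$. So $y^{p^{n-1}}\mapsto\chi(y)$ is a well-defined homomorphism on $Y^{p^{n-1}}$. As $\mathbb Q/\mathbb Z$ is divisible, it extends to $\psi\colon Y\to\mathbb Q/\mathbb Z$, and $p^{n-1}\psi=\chi$. The image of $\psi$ is cyclic of order $p^n$ and is generated by $\psi(cO)$. Writing $\ker\psi=H_1/O$, we obtain $G=\langle c\rangle\ltimes H_1$ and $K\leq H_1\leq K\times D$. Thus $H_1=H\times K$, where $H=H_1\cap D$ is normal in $G$. Finally, $c$ does not centralize $K$, and $\langle c\rangle\ltimes H\simeq G/K\in\PP_0$.
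\end{proof}

\begin{rem}\label{compare}
In \cite{ITZ}, a group is called {\it locally c-graded} when the insoluble chief factors of its finitely generated subgroups are locally finite. A non-trivial finitely generated subgroup of such a group has a simple quotient, which is either of prime order or locally finite, and hence finite. So these groups are locally graded, and Theorem \ref{main} contains Theorem 5.23 of \cite{ITZ}. In the clause ``$q>5$ and $q\equiv_83,5$'' of that statement, $q$ must be understood to be prime, as it is in Theorem 5.6 of the same paper.
\end{rem}

\begin{cor}\label{nosimple}
Every locally graded simple group in $\PP$ is finite.
\end{cor}

\begin{proof}
An infinite simple group is insoluble and has no non-trivial finite normal subgroup, so it has neither of the forms in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BR} M. Brescia -- A. Russo: On the pronorm of a group, {\it Bull. Aust. Math. Soc.} 104 (2021).

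\bibitem{atlas} J.H. Conway -- R.T. Curtis -- S.P. Norton -- R.A. Parker -- R.A. Wilson: {\it Atlas of Finite Groups}, Clarendon Press, Oxford (1985).

\bibitem{FT} M. Ferrara -- M. Trombetti: Locally finite simple groups whose nonnilpotent subgroups are pronormal, {\it Bull. Aust. Math. Soc.} (2024).

\bibitem{GG} R. Gilman -- D. Gorenstein: Finite groups with Sylow $2$-subgroups of class two. I, {\it Trans. Amer. Math. Soc.} 207 (1975), 1--101.

\bibitem{Gold} D.M. Goldschmidt: $2$-fusion in finite groups, {\it Ann. of Math.} 99 (1974), 70--117.

\bibitem{Hall} P. Hall: On the finiteness of certain soluble groups, {\it Proc. London Math. Soc.} (3) 9 (1959), 595--622.

\bibitem{Huppert} B. Huppert: {\it Endliche Gruppen I}, Springer, Berlin (1967).

\bibitem{ITZ} E. Ingrosso -- M. Trombetti -- A. Zitouni: Groups with dual classes of subgroups, arXiv preprint (November 2026).

\bibitem{Janko} Z. Janko: A new finite simple group with abelian Sylow $2$-subgroups and its characterization, {\it J. Algebra} 3 (1966), 147--186.

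\bibitem{JT} Z. Janko -- J.G. Thompson: On a class of finite simple groups of Ree, {\it J. Algebra} 4 (1966), 274--292.

\bibitem{KR} Y.K. Kim -- A.H. Rhemtulla: Weak maximality condition and polycyclic groups, {\it Proc. Amer. Math. Soc.} 123 (1995), 711--714.

\bibitem{KS} N.F. Kuzennyi -- I.Ya. Subbotin: Groups in which all subgroups are pronormal, {\it Ukrainian Math. J.} 39 (1987), 251--254.

\bibitem{Nogata} Y. Nogata: Classification and lattice properties of pronormal subgroups in $\PSL(2,q)$, $J_1$, and $\Sz(q)$ for the specified values of $q$, arXiv:2511.00394 (2025).

\bibitem{RRV} D.J.S. Robinson -- A. Russo -- G. Vincenzi: On groups which contain no HNN-extensions, {\it Internat. J. Algebra Comput.} 17 (2007), 1377--1387.

\bibitem{VR} E.P. Vdovin -- D.O. Revin: Pronormality of Hall subgroups in finite simple groups, {\it Siberian Math. J.} 53 (2012), 419--430.

\bibitem{Walter} J.H. Walter: The characterization of finite groups with abelian Sylow $2$-subgroups, {\it Ann. of Math.} 89 (1969), 405--514.

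\bibitem{Wilson} R.A. Wilson: {\it The Finite Simple Groups}, Springer, London (2009).

\end{thebibliography}

\end{document}
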